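\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\trel}{t_{\mathrm{rel}}}

\title{The slowest permuted random walk has a cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An adversary who does not see a random walk tries to slow it down by permuting the vertices after every step.
We prove that the time for which the walk can be held back has a sharp threshold, on any graph, as soon as it exceeds the relaxation time by a logarithmic factor.
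In particular, the worst-case permuted walk has a cutoff on every family of expanders, and every non-amenable graph of bounded degree has a sharp minimal speed.
For all graphs of bounded degree we also determine this time, up to constants, in terms of effective resistances.
\end{abstract}

\maketitle

\section{Introduction}

The time it takes a random walk to spread out is only loosely tied to the geometry of the underlying graph.
It need not be concentrated, even on an expander \cite{LuSl}, and a bounded change of the graph can change it by an unbounded factor \cite{DiPe}.
Angel, Richey, Spinka and Yehudayoff \cite{ARSY} asked whether a walk can be slowed down by permuting the vertices after each step, without looking at the particle.
They showed that on a regular tree it can not, using the exact solution of an isoperimetric problem on the tree.
On other graphs permutations do have an effect, and the question becomes:
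{\em For how long can the particle be held back?}

We answer this question with no assumption of symmetry or curvature.
It turns out that both difficulties above disappear once the adversary plays optimally.
The holding time is concentrated under a spectral condition, and its order is given by a geometric formula.

\subsection{Permuted random walks}

Let $V$ be a finite or countable set, and let $P$ be a doubly stochastic matrix on $V$ with at most $d$ non-zero entries in each row, where $d\ge2$.
The main example is the \textbf{lazy walk} on a connected graph with degrees less than $d$.
It moves to each neighbor with probability $1/d$, and otherwise stays put.
Given a starting point $Y_0$ and permutations $(\pi_t)_{t\ge1}$ of $V$, the \textbf{permuted walk} is defined by $Y_{t+1}=\pi_{t+1}(Y'_{t+1})$, where $Y'_{t+1}$ has law $P(Y_t,\cdot)$.

For finite chains, the worst case of this model is the \emph{robust mixing} of Ganapathy \cite{Gan}.
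Pymar and Sousi \cite{PySo} bounded hitting times of permuted walks.
Chatterjee and Diaconis \cite{ChDi} used permutations to speed chains up, and Ben-Hamou and Peres \cite{BHPe} proved cutoff when a uniformly random permutation is used.
The question in \cite{ARSY} came from the work of Gou\"ezel \cite{Gou} on large deviations for the speed.

For an integer $1\le k<|V|$, define the \textbf{survival probability}
\[ S_k(t)=\sup\ \Pr[Y_s\in B_s\text{ for all }0\le s\le t], \]
where the supremum is over starting points, permutations, and sets $B_0,\dots,B_t$ of size at most $k$.
Let $T(k)=\min\{t:S_k(t)\le\frac12\}$.
Let $\lambda_k$ be the supremum of the $\ell^2$ operator norms of the $k\times k$ submatrices of $P$, and let $r_k=1/(1-\lambda_k)$.
This is the relaxation time at volume $k$.

Our main result says that whatever the adversary can achieve with small probability, it can nearly achieve with high probability.

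\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there is $C=C(\delta)$ such that the following holds for all $P$ and $k$.
If $m,t\ge1$ and $t\ge Cr_k\,m\,(m+\log(dt))$, then
\[ S_k(t)>e^{-m}\quad\Longrightarrow\quad S_k(\lfloor(1-\delta)t\rfloor)\ge1-e^{-m}. \]
\end{theorem}

The chain need not be reversible, and its non-zero entries may be arbitrarily small.

\subsection{Cutoff}

Suppose that $|V|=N<\infty$.
Let $D(t)$ be the largest total variation distance between the law of $Y_t$ and the uniform distribution, over all starting points and permutations.
The robust mixing time is $t^*(\eps)=\min\{t:D(t)\le\eps\}$, and we write $t^*=t^*(\frac14)$.
Let $\trel=1/(1-\lambda)$, where $\lambda$ is the second largest singular value of $P$, which we assume is less than one.

\begin{theorem}\label{thm:cutoff}
Consider a sequence of finite chains for which
\begin{equation}\label{eq:product}
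\frac{t^*}{\trel\log(d\,\trel)}\to\infty .
\end{equation}
Then $t^*(1-\eps)/t^*(\eps)\to1$ for every $\eps\in(0,1)$.
In particular, this cutoff occurs for the lazy walk on every family of bounded degree expanders.
\end{theorem}

For reversible chains, the product condition $t^*/(\trel-1)\to\infty$ is necessary for cutoff, by the usual eigenvalue bound \cite[Chapters 12 and 18]{LePe}.
The theorem says that it is sufficient up to a logarithm.
For ordinary walks, criteria of this kind need additional structure, such as a tree \cite{BaHePe} or non-negative curvature \cite{Sal,PeSa}.
Ordinary cutoff holds on Ramanujan graphs \cite{LuPe} and on long-range expanders \cite{Alt}, but fails on some expanders \cite{LuSl}.
Whether it holds on all transitive expanders is a well-known question, which Theorem~\ref{thm:cutoff} does not decide.

\begin{remark}
The factor $\log d$ in \eqref{eq:product} is needed.
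Let $P_0$ be the lazy walk on an expander, and let $P$ jump to a uniform vertex with probability $\theta=1/t^*(P_0)$ and follow $P_0$ otherwise.
Then $D_P(t)=(1-\theta)^tD_{P_0}(t)$, so there is no cutoff, while the ratio in \eqref{eq:product} is of order one.
We do not know whether the factor $\log\trel$ is needed.
\end{remark}

\subsection{The speed}

Consider the lazy walk on an infinite graph which is non-amenable, that is, $\rho:=\|P\|<1$.
Start it at a root, let $|x|$ denote the distance to the root, and let $B(n)=\{x:|x|\le n\}$.
Define
\[ v_*=\liminf_{n\to\infty}\frac{n}{T(|B(n)|)} . \]

\begin{theorem}\label{thm:speed}
On every non-amenable graph of bounded degree, $0<v_*<\infty$.
For every $0<v<v_*$ there is $c>0$ such that, for all large $t$ and all permutations,
\[ \Pr[|Y_t|\le vt]\le e^{-c\sqrt t}. \]
In particular, $\liminf t^{-1}|Y_t|\ge v_*$ almost surely.
For some sequence of permutations, $\liminf t^{-1}|Y_t|=v_*$ almost surely.
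\end{theorem}

On a regular tree, $v_*$ is the speed of the ordinary walk by \cite{ARSY}.

\subsection{A geometric formula}

Consider the lazy walk on any connected graph of bounded degree, finite or infinite, and give each edge unit resistance.
For real $1\le v<|V|$, let
\[ R(v)=\sup\{R_{\mathrm{eff}}(A\leftrightarrow V\setminus B):A\subset B,\ |A|\ge v/2,\ |B|\le v\}. \]
The \textbf{scales} of $k$ are those of the numbers $k,k/2,k/4,\dots$ which are at least one.
Let
\[ \Sigma(k)=\sum_{v\text{ a scale of }k}vR(v). \]

\begin{theorem}\label{thm:formula}
For every $1\le k<|V|$,
\[ 10^{-4}\,\Sigma(k)\le T(k)\le16d^2\,\Sigma(k). \]
If $|V|=N<\infty$, then $t^*\asymp\Sigma(\lfloor N/2\rfloor)$, with constants that depend only on $d$.
\end{theorem}

Kozma \cite{Koz} asked whether the mixing time is a geometric quantity, and the answer is negative \cite{DiPe,HeKo}.
For the robust mixing time the answer is positive.
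For instance, two bounded degree graphs on the same vertex set with bi-Lipschitz equivalent metrics have comparable resistances, and so comparable $t^*$.
Upper bounds on mixing times by sums over scales are classical, in terms of conductance \cite{LoKa,MoPe,FoRe} or of the spectral profile \cite{GMT}.
The point of Theorem~\ref{thm:formula} is that its bound is attained on every graph.

Let $\cE(f)=\sum(f(x)-f(y))^2$, where the sum is over edges $\{x,y\}$.
The spectral profile $\Lambda(v)$ is the infimum of $\cE(f)/\|f\|_2^2$ over functions supported on at most $v$ vertices.

\begin{corollary}\label{cor:groups}
On an infinite transitive graph, $T(k)\asymp\sum1/\Lambda(v)$, where the sum is over the scales of $k$.
Suppose that the graph has exponential growth and $\Lambda(v)\asymp(\log2v)^{-2}$.
Then there are $c,C>0$ such that, as $t\to\infty$,
\[ \sup_{(\pi_s)}\Pr[|Y_t|\le ct^{1/3}]\to0\qquad\text{and}\qquad\sup_{(\pi_s)}\Pr[|Y_t|\le Ct^{1/3}]\to1. \]
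\end{corollary}

The assumptions hold for the lamplighter group $\Z_2\wr\Z$ and for polycyclic groups of exponential growth \cite{CGP}.
In contrast, the ordinary walk on an infinite transitive graph is at least diffusive \cite{LeePe}.

\subsection{The idea of the proof}

The proof of Theorem~\ref{thm:main} has two parts.
We cut a strategy which rarely succeeds into short \emph{stages}.
Each stage succeeds with probability close to one, and different stages use very different volumes.
Running the stages one after another is not enough, because some of them will fail.
So we run all of them at once, and when a stage loses the particle the next stage catches it.
The adversary need not see the particle to do this, since its position almost determines which stage it is in.
Each failure then costs the duration of only one stage.

The stages are found by following the information content of the walk, a standard observable in the study of cutoff (see e.g.\ \cite{Sal}).
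Their duration is chosen by a pigeonhole argument over time scales.
For this reason $C(\delta)$ is very large, and we get no useful bound on the cutoff window.

\section{Majorization}

We begin with two simple facts.
A non-negative matrix is \textbf{doubly substochastic} if its row and column sums are at most one.
We call a matrix finite if it has finitely many non-zero entries.
The first lemma allows the adversary to use such matrices in place of permutations.

\begin{lemma}\label{lem:derandom}
Let $\nu$ be a distribution on $V$.
Let $\Pi_1,\dots,\Pi_t$ be finite doubly substochastic matrices such that the columns of $\Pi_s$ outside $B_s$ vanish.
Then there are permutations for which the walk started from $\nu$ satisfies
\[ \Pr[Y_s\in B_s\text{ for }1\le s\le t]\ge\|\nu P\Pi_1\cdots P\Pi_t\|_1 . \]
In particular, if all $|B_s|\le k$ then the right-hand side is at most $S_k(t)$.
\end{lemma}

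\begin{proof}
A finite doubly substochastic matrix is a convex combination of partial permutation matrices \cite[Section 2.C]{MOA}.
The right-hand side is linear in each $\Pi_s$, so we may replace each $\Pi_s$ by one of these without decreasing it.
A finite partial permutation extends to a permutation of $V$.
\end{proof}

The second lemma shows that survival controls the law of the walk at a fixed time.

\begin{lemma}\label{lem:split}
The law $p_t$ of a permuted walk at time $t$ can be written as $p'+p''$, where $p',p''\ge0$ and
\[ \|p'\|_1\le S_k(t),\qquad\|p''\|_\infty\le1/k,\qquad\|p''\|_2\le k^{-1/2}. \]
\end{lemma}

\begin{proof}
Let $p'=(p_t-1/k)_+$ and $p''=\min(p_t,1/k)$.
The bounds on $p''$ are clear.
Let $B_s=\{p_s>1/k\}$, so that $|B_s|\le k$.
Since the columns of $P$ sum to one, $(pP-1/k)_+\le(p-1/k)_+P$ for every distribution $p$.
By induction, $(p_s(x)-1/k)_+$ is at most the probability that $Y_s=x$ and $Y_u\in B_u$ for all $u\le s$.
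\end{proof}

\section{Catching the particle}

Fix $0<\eta\le\frac14$.
A \textbf{stage} of duration $w\ge1$ and range $[a,b]$ consists of a distribution $\nu$, permutations $\pi_1,\dots,\pi_w$ and sets $B_0,\dots,B_w$ such that
\[ \|\nu\|_\infty\le e^{-a},\qquad|B_s|\le e^b,\qquad\nu(B_0)=1, \]
and such that the permuted walk started from $\nu$ lies in $B_s$ for all $s\le w$ with probability at least $1-\eta$.
Note that $a\le b$.

\begin{prop}\label{prop:relay}
Let $g\ge1$.
Suppose that there are $M$ stages of duration $w$ whose ranges $[a_j,b_j]$ satisfy $b_j+g\le a_{j+1}$ for $j<M$, and $2e^{b_M}\le k$.
Then for every $t<(1-2\eta)Mw$,
\[ S_k(t)\ge1-e^{-2\eta^2M}-10dte^{-g}. \]
\end{prop}

\begin{proof}
Write $\pi^j_s$ and $B^j_s$ for the permutations and sets of stage $j$.
Let $\nu^j_s$ be the law of its walk at time $s$, conditioned on survival up to that time.
Since $P$ is doubly stochastic and the ranges are separated,
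\begin{equation}\label{eq:stage}
\|\nu^j_sP\|_\infty\le\|\nu^j_s\|_\infty\le2e^{-a_j}\qquad\text{and}\qquad\sum_{i\le j}e^{b_i}\le2e^{b_j}.
\end{equation}

We first define a particle which carries a label.
It starts with label $1$ and law $\nu^1_0$.
Suppose that at time $u$ it has label $j$.
Let $s=u\bmod w$ and $s'=(u+1)\bmod w$.
The particle takes a $P$-step, to a vertex $x$.
If $s'\ne0$ and $\pi^j_{s'}(x)\in B^j_{s'}$, it moves to $\pi^j_{s'}(x)$ and keeps its label.
Otherwise it takes the label $j+1$ and moves to an independent sample from $\nu^{j+1}_{s'}$.
The process ends when the label becomes $M+1$.
A change of label with $s'\ne0$ is called a failure.

By induction, given the labels up to time $u$, the position at time $u$ has law $\nu^j_s$.
Hence, given the labels up to the time at which the label $j$ is taken, this label is lost by a failure with probability at most $\eta$.
The number of failures is thus dominated by a Binomial$(M,\eta)$ variable, and exceeds $2\eta M$ with probability at most $e^{-2\eta^2M}$.
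The label at time $t$ is $1+\lfloor t/w\rfloor$ plus the number of failures so far.
So the process ends by time $t$ with probability at most $e^{-2\eta^2M}$.

We now remove the labels.
Let $C^j_s$ be the set of vertices that can be reached from $B^j_s$ in one $P$-step, so that $|C^j_s|\le de^{b_j}$.
Consider a step from the label $j$, through $x$, to a position $y$ with label $j'$.
Call it a collision if $x\in C^i_s$ for some $i<j$, or if $y\in B^i_{s'}$ for some $i<j'$.
By \eqref{eq:stage}, each step is a collision with probability at most $4de^{-g}+4e^{-g}$.

Define a matrix $\Gamma_s$ as follows.
If $x\in\bigcup_jC^j_s$, let $j$ be the least index with $x\in C^j_s$.
Let $\Gamma_s(x,y)$ be the probability that a particle with label $j$, which has just stepped to $x$, moves to $y$ with no collision and without ending the process.
All other rows vanish.

The non-zero columns of $\Gamma_s$ lie in $\bigcup_jB^j_{s'}$, which has size at most $k$.
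Column $y$ receives only moves whose new label is the least $j'$ with $y\in B^{j'}_{s'}$.
Moves that keep the label contribute at most one, since $\pi^{j'}_{s'}$ is injective.
Moves that change it contribute at most $|C^{j'-1}_s|\cdot2e^{-a_{j'}}\le2de^{-g}$.
Therefore $\Gamma_s/(1+2de^{-g})$ is doubly substochastic.

Apply Lemma~\ref{lem:derandom} to these matrices, repeated periodically.
The mass that remains after $t$ steps is at least $(1+2de^{-g})^{-t}$ times the probability that the labeled process has neither collided nor ended.
The claimed bound follows.
\end{proof}

\section{Finding the stages}

In this section we prove Theorem~\ref{thm:main}.
Fix an integer $\kappa\ge20/\delta$ and let $\eta=1/\kappa$.
Fix an even integer $\ell_0$ with $e^{-\eta^2\ell_0/4}\le\eta^2$.

\subsection{Regular blocks}

We need the fact that a monotone sequence is nearly linear on most intervals of some length.
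This is a simple case of coarse differentiation, as in \cite{EFW}.
If $\kappa\ell$ divides $n$, split $[0,n]$ into \textbf{blocks} of length $\kappa\ell$, and each block into $\kappa$ \textbf{pieces} of length $\ell$.
A block is \textbf{regular} for a sequence $(Z_i)$ if the increments of $Z$ over any two of its pieces differ by at most $\eta^2\ell/8$.

\begin{lemma}\label{lem:regular}
There is $K=K(\eta)$ with the following property.
If $\ell_0\kappa^K$ divides $n$ and $0\le Z_0\le\dots\le Z_n\le n$, then for some $\ell\in\{\ell_0\kappa^j:0\le j<K\}$ all but an $\eta^2$ fraction of the blocks are regular.
\end{lemma}

\begin{proof}
The slope of an interval is the increment of $Z$ over it divided by its length.
Let $E_j$ be the average of $e^{-\text{slope}}$ over the partition of $[0,n]$ into intervals of length $\ell_0\kappa^j$.
By convexity, $1\ge E_0\ge\dots\ge E_K\ge0$.
Choose $j$ with $E_j-E_{j+1}\le1/K$, and let $\ell=\ell_0\kappa^j$.
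At most an $\eta^2/2$ fraction of the blocks have slope above $2/\eta^2$.
In any other block, the slopes of the pieces lie in $[0,2\kappa/\eta^2]$, where $e^{-x}$ is uniformly convex.
If such a block is not regular, its gap in Jensen's inequality is at least some $c(\eta)>0$.
The average gap is $E_j-E_{j+1}$, so it suffices to take $K\ge2/(\eta^2c(\eta))$.
\end{proof}

\subsection{Levels and traps}

Assume the hypotheses of Theorem~\ref{thm:main}, including $S_k(t)>e^{-m}$, and write $r=r_k$.
Let
\[ n_0=\ell_0\kappa^K,\quad n=n_0\lceil\eta^{-4}(m+\log4K)\rceil,\quad g=\lceil m+3\log(3dt)\rceil,\quad h=\lfloor t/n\rfloor. \]
If $C(\delta)$ is large enough, then
\begin{equation}\label{eq:h}
h\ge3gr\qquad\text{and}\qquad nh\ge(1-\eta)t.
\end{equation}

Fix a permuted walk and sets $B_s$ of size at most $k$ for which the event $\mathcal A$ of survival up to time $t$ has probability greater than $e^{-m}$.
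Let $q_s(x)$ be the probability that the walk survives up to time $s$ and $Y_s=x$.
The \textbf{level} of $x$ at time $s$ is $u_s(x)=\lfloor\log(1/q_s(x))\rfloor$, which may be infinite.
Write $U_s=u_s(Y_s)$.
Note that
\begin{equation}\label{eq:level}
q_s(x)\le e^{-u_s(x)}\qquad\text{and}\qquad|\{u_s\le b\}|\le e^{b+1}.
\end{equation}

Let $L=\lfloor\log\min(k,d^t)\rfloor+g$.
Consider integers $i\ge0$, $1\le\Delta\le n-i$ and $b\le L$.
Let $G(i,\Delta,b)$ be the set of vertices $x$ such that the walk, restarted from $x$ at time $ih$, satisfies
\[ \Pr[U_s\le b\text{ for all }ih\le s\le(i+\Delta)h]\ge1-\eta. \]
This is a subset of $\{u_{ih}\le b\}$.
For integers $0\le a\le b\le L$, call $[a,b]$ a \textbf{$\Delta$-trap} if $|G(i,\Delta,b)|\ge e^{a-g}$ for some $i$.
Starting from the uniform distribution on this set, we see that a $\Delta$-trap $[a,b]$ gives a stage of duration $\Delta h$ and range $[a-g,b+1]$.
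Traps are \textbf{separated} if the intervals $[a,b+2g]$ are pairwise disjoint.

\begin{lemma}\label{lem:good}
With probability greater than $e^{-m}/2$, all of the following hold.
\begin{enumerate}
\item[(i)] $U_s\le L$ for all $s\le t$.
\item[(ii)] $U_{s'}\ge U_s+3g$ whenever $s+h\le s'\le t$.
\item[(iii)] Whenever $Y_{ih}\in G(i,\Delta,b)$, the interval $[U_{ih},b]$ is a $\Delta$-trap.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that for each choice of the indices, the probability that $\mathcal A$ occurs and the condition fails is at most $e^{-g}$.
For (i), this holds by \eqref{eq:level}, because $q_s$ is supported on at most $\min(k,d^t)$ vertices.

For (ii), let $Q$ be the transition matrix from time $s$ to time $s'$ of the walk killed outside the sets $B_u$.
It is a product of $s'-s$ matrices of norm at most $\lambda_k\le e^{-1/r}$.
Hence
\[ \E\Bigg[\sqrt{\frac{q_{s'}(Y_{s'})}{q_s(Y_s)}}\,;\,\mathcal A\Bigg]\le\sum_{x,y}\sqrt{q_s(x)}\,Q(x,y)\sqrt{q_{s'}(y)}\le e^{-h/r}\le e^{-3g}. \]
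If $U_{s'}<U_s+3g$ then the square root is at least $e^{-3g/2}$.
Now use Markov's inequality.

For (iii), write $G=G(i,\Delta,b)$.
A vertex $x\in G$ for which the condition fails has $|G|<e^{u_{ih}(x)-g}$, and so $q_{ih}(x)<e^{-g}/|G|$.
Sum over $x\in G$.

The set $G$ is empty for $b<0$, and $n,g\le t$ by \eqref{eq:h}.
The number of conditions is therefore at most $(t+1)+t^2+n^2(L+1)\le6dt^3$.
Finally, $6dt^3e^{-g}<e^{-m}/2$.
\end{proof}

The next proposition is the heart of the argument.

\begin{prop}\label{prop:traps}
For some $1\le\Delta\le n_0$ there are at least $(1-9\eta)n/\Delta$ separated $\Delta$-traps.
\end{prop}

\begin{proof}
We may assume that there are no $n$ separated $1$-traps.
Then at most $n-1$ integers suffice to meet all the intervals $[a,b+2g]$ with $[a,b]$ a $1$-trap.
(Repeatedly choose the smallest right endpoint of an interval not yet met.)
Add $L$ to these integers, to get a set $\mathcal P$ of size at most $n$.
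We use it as a clock, and let
\[ \sigma(u)=|\{p\in\mathcal P:p<u\}|\qquad\text{and}\qquad Z_i=\sigma(U_{ih}). \]
Let $\mathcal G$ be the event of Lemma~\ref{lem:good}.
On $\mathcal G$ we have $0\le Z_0\le\dots\le Z_n\le n$.

A \emph{test} is a triple $(i,\Delta,b)$, where $i$ and $\Delta$ are fixed and $b\le L$ is determined by the walk up to time $ih$.
It is \emph{risky} if $Y_{ih}\notin G(i,\Delta,b)$.
It is \emph{breached} if $U_s>b$ for some $s\in[ih,(i+\Delta)h]$.
Given the past, a risky test is breached with probability at least $\eta$.
So for $J$ tests on non-overlapping time intervals, the Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
\Pr[\#\text{breached}\le\eta\cdot\#\text{risky}-\beta J]\le e^{-2\beta^2J}\qquad(\beta>0),
\end{equation}
also conditionally on the walk before the first test.
We use two families of tests.
The rules for $b$ below make sense on $\mathcal G$, and whenever they do not we take $b=L$.

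\emph{Short tests.}
These show that the clock keeps moving.
For each even $i<n$, let $p$ be the least point of $\mathcal P$ with $U_{ih}\le p\le L$, and use the test $(i,1,p-2g-1)$.
The interval $[U_{ih},p-1]$ misses $\mathcal P$, so $[U_{ih},p-2g-1]$ is not a $1$-trap.
By (iii), on $\mathcal G$ all short tests are risky.
If the test at $i$ is breached, then $U_s\ge p-2g$ for some $s\le(i+1)h$.
By (ii), on $\mathcal G$ this gives $U_{(i+2)h}>p$, and so $Z_{i+2}\ge Z_i+1$.

Fix one of the $K$ values of $\ell$ in Lemma~\ref{lem:regular}, and let $J=n/(\kappa\ell)\ge n/n_0$ be the number of blocks.
Call a block \emph{unlucky} if the $\ell/2$ short tests in its first piece are all risky, but fewer than $\eta\ell/4$ of them are breached.
By \eqref{eq:azuma}, given the past, a block is unlucky with probability at most $e^{-\eta^2\ell/4}\le\eta^2$.
Thus, except with probability $e^{-2\eta^4J}$,
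\begin{equation}\label{eq:unlucky}
\text{at most $2\eta^2J$ blocks are unlucky.}
\end{equation}

\emph{Long tests.}
These predict the level near the end of a block from its first piece.
For the block that starts at $i$, and $0\le j\le\kappa$, write $Z^j=Z_{i+j\ell}$ and $U^j=U_{(i+j\ell)h}$.
Let
\[ z=Z^1+(\kappa-\tfrac52)(Z^1-Z^0), \]
and let $b$ be the largest integer in $[0,L]$ with $\sigma(b)\le z$.
Use the test $(i+\ell,\Delta,b)$ with $\Delta=(\kappa-4)\ell$.
By \eqref{eq:azuma}, except with probability $e^{-2\eta^4J}$, the long tests satisfy
\begin{equation}\label{eq:risky}
\eta\cdot\#\text{risky}\le\#\text{breached}+\eta^2J.
\end{equation}

\emph{Counting traps.}
Since $2Ke^{-2\eta^4n/n_0}\le e^{-m}/2$, there is a trajectory in $\mathcal G$ for which \eqref{eq:unlucky} and \eqref{eq:risky} hold for all $K$ values of $\ell$.
Fix such a trajectory, and choose $\ell$ for it by Lemma~\ref{lem:regular}.
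Call a block \emph{good} if it is regular and not unlucky.
At most $3\eta^2J$ blocks are not good.

In a good block, $Z^1-Z^0\ge\eta\ell/4$.
By regularity, for $1\le j\le\kappa$,
\[ |Z^j-Z^1-(j-1)(Z^1-Z^0)|<\kappa\cdot\eta^2\ell/8\le\tfrac12(Z^1-Z^0). \]
Hence $Z^{\kappa-2}<z<Z^{\kappa-1}$, and so
\[ U^{\kappa-2}\le b<U^{\kappa-1}. \]
The long test ends with piece number $\kappa-3$, so by (ii) it is not breached.
Also by (ii),
\begin{equation}\label{eq:inside}
[U^1,b+2g]\subset[U^0,U^\kappa).
\end{equation}

It follows that at most $3\eta^2J$ long tests are breached, and by \eqref{eq:risky} at most $4\eta J$ are risky.
So at least $(1-5\eta)J$ blocks are good and have a long test which is not risky.
By (iii), each of them gives a $\Delta$-trap $[U^1,b]$.
These traps are separated by \eqref{eq:inside}.
Finally, $J\Delta=(1-4\eta)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
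Take the traps $[a_j,b_j]$ of Proposition~\ref{prop:traps} in increasing order, and discard the last one.
Since $n/\Delta\ge n/n_0\ge1/\eta$, we are left with $M\ge(1-10\eta)n/\Delta$ traps.
They give stages of duration $w=\Delta h$ and ranges $[a_j-g,b_j+1]$.
Separation means that $a_{j+1}\ge b_j+2g+1$, so consecutive ranges are at least $g$ apart.
The discarded trap shows that $b_M+1\le L-2g\le\log k-g$, and so $2e^{b_M+1}\le k$.
By \eqref{eq:h},
\[ (1-2\eta)Mw\ge(1-13\eta)t>(1-\delta)t. \]
Proposition~\ref{prop:relay} now gives
\[ S_k(\lfloor(1-\delta)t\rfloor)\ge1-e^{-\eta^2n/n_0}-10dte^{-g}\ge1-e^{-m}.\qedhere \]
\end{proof}

\section{Cutoff and speed}

Suppose that $|V|=N<\infty$.
For all $t,w\ge0$ and $k<N$,
\begin{equation}\label{eq:DS}
D(t)\ge S_k(t)-k/N\qquad\text{and}\qquad D(t+w)\le S_k(t)+\tfrac12e^{-w/\trel}\sqrt{N/k}.
\end{equation}
The first bound is immediate.
For the second, use Lemma~\ref{lem:split}.
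The part $p'$ contributes at most its mass.
Each further step contracts the $\ell^2$ distance from $p''$ to the constants by a factor $\lambda$, and the bound follows by Cauchy--Schwarz.

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
A unit vector supported on $k$ vertices has a projection of norm at most $\sqrt{k/N}$ on the constants.
Hence $\lambda_k\le\lambda+(1-\lambda)k/N$, and $r_k\le2\trel$ for $k\le N/2$.
Also $D(t)\le\lambda^t\sqrt N$, so \eqref{eq:product} forces $N\to\infty$.

Fix $0<\eps\le\frac14$ and $\delta\in(0,1)$, and let $k=\lfloor\eps N/2\rfloor$.
Choose $w=O_\eps(\trel)$ so that the last term in \eqref{eq:DS} is at most $\eps/2$.
Let $t=t^*(\eps)-1-w=(1-o(1))t^*(\eps)$.
Then $S_k(t)>\eps/2$.
By \eqref{eq:product} we have $t/(\trel\log(dt))\to\infty$, so Theorem~\ref{thm:main} eventually applies with $m=\log(3/\eps)$.
It gives
\[ D(\lfloor(1-\delta)t\rfloor)\ge1-\eps/3-\eps/2>1-\eps. \]
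As $D$ is non-increasing, $t^*(1-\eps)\ge(1-\delta-o(1))t^*(\eps)$.
Let $\delta\to0$.
The other values of $\eps$ follow by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
We have $r_k\le1/(1-\rho)$ for all $k$.
Since $S_k(t)=1$ when $d^t\le k$, and $S_k(t)\le\rho^t\sqrt k$, we have $T(k)\asymp\log k$ for $k\ge2$.
Similarly, $\rho^{-2n}\le|B(n)|\le d^n$.
Thus $0<v_*<\infty$.

Let $0<v<(1-3\delta)v_*$ and $k=|B(\lfloor vt\rfloor)|$.
For large $t$ we have $T(k)\le(1-3\delta)t$.
Apply Theorem~\ref{thm:main} at time $t'=\lceil(1-\delta)t\rceil$, with $m=c\sqrt t$ for a small $c>0$.
Since $S_k(\lfloor(1-\delta)t'\rfloor)\le\frac12$, we get $S_k(t')\le e^{-c\sqrt t}$.
By Lemma~\ref{lem:split} and Cauchy--Schwarz,
\[ \Pr[|Y_t|\le vt]\le e^{-c\sqrt t}+\rho^{t-t'}. \]
This proves the tail bound, and Borel--Cantelli gives the lower bound on the speed.

We attain $v_*$ in rounds.
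In round $i\ge1$, let $\eps=2^{-i}$ and suppose that $\pi_1,\dots,\pi_u$ have been chosen.
The vertex $Y'_{u+1}$ lies in a deterministic finite set $F$.
Fix $w$ with $2|F|\rho^w\le1$.
Take $n$ very large with $n/T(k)\le v_*+\eps$, where $k=|B(n)|$.
Since $S_k(T(k)-1)>\frac12$, Theorem~\ref{thm:main} provides an auxiliary permuted walk which survives in sets of size at most $k$ up to a time $t\ge(1-\eps)T(k)+w$, with probability at least $1-\eps$.

Let $\nu$ be the law of the auxiliary walk at time $w$, conditioned on survival up to that time.
Its atoms are at most $2\rho^w$.
So the matrix whose rows in $F$ equal $\nu$, and whose other rows vanish, is doubly substochastic.
Use this matrix at time $u+1$, and then follow the auxiliary walk.
By Lemma~\ref{lem:derandom}, we can extend our sequence of permutations so that, at time $t_i=u+1+t-w$, the walk is in a fixed set of size at most $k$ with probability at least $1-\eps$.
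Change the last permutation so that this set lies in $B(n)$.
Then $|Y_{t_i}|/t_i\le(v_*+\eps)/(1-\eps)$ with probability at least $1-\eps$.
Borel--Cantelli completes the proof.
\end{proof}

\section{Resistances}

In this section $P$ is the lazy walk on a connected graph.
We use a slicing of functions, as in Maz'ya's capacitary inequalities \cite{Maz}.
Let $f\ge0$ be supported on at most $k$ vertices, and let $a(v)$ be its $(\lfloor v\rfloor+1)$-th largest value.
For a scale $v$ of $k$, define
\[ \delta_v=a(v/2)-a(v)\qquad\text{and}\qquad f_v=\min\{(f-a(v))_+,\delta_v\}. \]
Then $f=\sum_vf_v$.
The slice $f_v$ is supported on at most $v$ vertices, and equals $\delta_v$ on at least $v/2$ vertices.
By the Dirichlet principle,
\begin{equation}\label{eq:slice}
\cE(f_v)\ge\delta_v^2/R(v).
\end{equation}
Below, $X_y$ denotes the value of $f$ at a vertex with law $P(y,\cdot)$, so that $\E X_y=fP(y)$.

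\subsection{The upper bound}

We construct a potential which does not see permutations.
It is built from a smoothed form of the concave curve of Lov\'asz and Simonovits \cite{LoSi}.
For $c>0$, let $\Phi_c(x)=\int_0^x\min(u/c,1)\,du$, and define
\[ N_v(f)=\inf_{c>0}\Big\{\frac{cv}4+\sum_x\Phi_c(f(x))\Big\},\qquad W(f)=\sum_{v\text{ a scale of }k}vR(v)N_v(f). \]
Each $N_v$ is monotone in $f$ and invariant under permutations, and $0\le N_v(f)\le\|f\|_1$.
By Jensen's inequality, $N_v(fP)\le N_v(f)$.

\begin{prop}\label{prop:upper}
If $f\ge0$ is supported on at most $k$ vertices, then
\[ W(f)-W(fP)\ge\|f\|_1/(8d^2). \]
\end{prop}

\begin{proof}
It suffices to consider the scales with $\delta_v>0$.
Let $\mu(c)=\sum_x\min(f(x)/c,1)^2$.
The expression defining $N_v(f)$ has derivative $v/4-\mu(c)/2$ in $c$.
Since $\mu$ decreases to zero and $\mu(a(v/2))>v/2$, the infimum is attained at some $c_v\ge a(v/2)$ with $\mu(c_v)=v/2$.

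Write $c=c_v$.
For $x,y\ge0$,
\[ \Phi_c(x)-\Phi_c(y)-\Phi_c'(y)(x-y)=\frac1c\int_y^x(u\wedge c-y\wedge c)\,du\ge\frac{(x\wedge c-y\wedge c)^2}{2c}. \]
Therefore
\begin{align}
N_v(f)-N_v(fP)&\ge\sum_y\big(\E\Phi_c(X_y)-\Phi_c(\E X_y)\big)\nonumber\\
&\ge\frac1{2c}\sum_y\operatorname{Var}(X_y\wedge c)\nonumber\\
&\ge\frac{\cE(f\wedge c)}{cd^2}\label{eq:u1}\\
&\ge\frac{\delta_v^2}{cd^2R(v)}.\label{eq:u2}
\end{align}
Here \eqref{eq:u1} holds because $P(y,\cdot)$ gives mass at least $1/d$ to $y$ and to each of its neighbors, and \eqref{eq:u2} follows from \eqref{eq:slice}, because $f_v$ is a $1$-Lipschitz function of $f\wedge c$.

Next, for every $c>0$ the scales $v$ with $c_v\ge c$ are at most $2\mu(c)$, so their sum is at most $4\mu(c)$.
Hence $\sum_vvc_v\le4\int_0^\infty\mu(c)\,dc=8\|f\|_1$.
By Cauchy--Schwarz,
\[ \|f\|_1^2\le\Big(\sum_vv\delta_v\Big)^2\le8\|f\|_1\sum_v\frac{v\delta_v^2}{c_v}. \]
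Multiply \eqref{eq:u2} by $vR(v)$ and sum over $v$.
\end{proof}

\subsection{The lower bound}

For finitely supported $f\ge0$ and $c>0$, let
\[ J_f(c)=\sum_x(f(x)-c)_+-\sum_x(fP(x)-c)_+ . \]
This is the mass which crosses the height $c$ in one step.
The next lemma turns a function with $J_f\le1$ into the Green function of a strategy.
A continuous relative is the increase of exit times by incompressible flows \cite{INRZ}.

\begin{lemma}\label{lem:green}
If $f\ge0$ is supported on at most $k$ vertices and $J_f(c)\le1$ for all $c>0$, then $T(k)\ge\|f\|_1/2$.
\end{lemma}

\begin{proof}
Let $fP$ attain its maximum $c_0$ at $x_0$, and let $\tilde f=fP+\mathbf 1_{x_0}$.
We claim that $\sum(f-c)_+\le\sum(\tilde f-c)_+$ for all $c\ge0$.
For $c\le c_0$ this is the assumption.
For $c>c_0$ the right-hand side is $(1+c_0-c)_+$, and the claim follows from $\sum(f-c_0)_+\le1$.

Thus $\tilde f$ weakly majorizes $f$.
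Equivalently, $f=\tilde f\Pi$ for a finite doubly substochastic matrix $\Pi$ \cite[Sections 2.C and 4.B]{MOA}.
We may assume that its columns vanish outside the support of $f$.
Iterating $f=\mathbf 1_{x_0}\Pi+fP\Pi$ gives
\[ f=\sum_{s<t}\mathbf 1_{x_0}\Pi(P\Pi)^s+f(P\Pi)^t. \]
By Lemma~\ref{lem:derandom}, $\|f\|_1\le t+\|f\|_1S_k(t)$.
Take $t=T(k)$.
\end{proof}

\begin{prop}\label{prop:lower}
There is $F\ge0$, supported on at most $k$ vertices, with $J_F\le18$ and $\|F\|_1\ge\Sigma(k)/192$.
\end{prop}

\begin{proof}
Let $I_f(c)$ be the sum of $\min\{f(x)-f(y),c\}$ over the edges $\{x,y\}$ with $f(x)>c\ge f(y)$.
We have
\[ J_f(c)=\sum_y\min\{\E(X_y-c)_+,\E(c-X_y)_+\}\le2I_f(c), \]
because the term of $y$ is at most the contribution to $I_f(c)$ of the edges at $y$.
Moreover, if $F=\max_iF_i$ then $I_F\le\sum_iI_{F_i}$.
To see this, charge each edge to a function which attains the maximum at its higher endpoint.

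Let $A\subset B$ be finite, and let $R=R_{\mathrm{eff}}(A\leftrightarrow V\setminus B)$.
Let $\phi$ be one on $A$, zero outside $B$, and harmonic elsewhere.
For $0<\theta<1$, the sum of $\phi(x)-\phi(y)$ over the edges with $\phi(x)>\theta\ge\phi(y)$ is the total current $1/R$.
On each such edge,
\[ \min\{\phi(x)^2-\phi(y)^2,\theta^2\}\le3\theta(\phi(x)-\phi(y)), \]
as one sees by considering whether or not $\phi(x)\le2\theta$.
Taking $c=R\theta^2$, we get
\begin{equation}\label{eq:flux}
I_{R\phi^2}(c)\le3\sqrt{c/R}\cdot\mathbf 1_{\{c<R\}}.
\end{equation}

If the scale $k$ contributes at least half of $\Sigma(k)$, use only this scale.
Otherwise use all the other scales.
In both cases the scales used sum to at most $k$, and contribute at least half of $\Sigma(k)$.
For each of them choose sets $A_v\subset B_v$ as in the definition of $R(v)$, with resistance $R_v\ge R(v)/2$ and potential $\phi_v$.
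Group these scales by the value of $\lfloor\log_4R_v\rfloor$, and keep only the largest scale in each group.
This reduces $\sum vR_v$ by a factor of at most $8$.

Let $F=\max_vR_v\phi_v^2$, over the scales kept.
It is supported on at most $k$ vertices.
There is at most one $R_v$ in each interval $[4^j,4^{j+1})$.
So \eqref{eq:flux} gives $I_F\le9$, and hence $J_F\le18$.
For the same reason $\sum_vR_v\mathbf 1_{A_v}\le3F$.
Therefore $\|F\|_1\ge\frac16\sum_vvR_v\ge\Sigma(k)/192$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $q_s$ be the law at time $s$ of a permuted walk killed outside sets of size at most $k$.
Then $W(q_{s+1})\le W(q_sP)$.
By Proposition~\ref{prop:upper},
\[ (t+1)\|q_t\|_1\le\sum_{s\le t}\|q_s\|_1\le8d^2W(q_0)\le8d^2\Sigma(k). \]
This gives the upper bound on $T(k)$.
The lower bound follows from Proposition~\ref{prop:lower} and Lemma~\ref{lem:green}, applied to $F/18$.

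Now let $V$ be finite, $k=\lfloor N/2\rfloor$ and $T=T(k)$.
By the Markov property, $S_k(t+t')\le S_k(t)S_k(t')$.
By \eqref{eq:DS} we have $S_k(t^*)\le\frac34$, and so $T\le3t^*$.
Since $S_k(3T)\le\frac18$, the second bound in \eqref{eq:DS} gives $t^*\le3T+\lceil2\trel\rceil$.

It remains to bound $\trel$.
All eigenvalues of $P$ are at least $-1+2/d$.
Let $\psi$ be an eigenfunction with eigenvalue $\theta\in(0,1)$, with its sign chosen so that $\psi_+$ is supported on at most $k$ vertices.
Since $\psi_+P\ge\theta\psi_+$, we have $S_k(t)\ge\theta^t$.
Hence $\theta^T\le\frac12$, and $\trel\le\max\{d/2,2T\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Using the potential $\phi$ as a test function gives $vR(v)\le2/\Lambda(v)$.
For the converse, two distant translates of a pair $A\subset B$ show that $2vR(2v)\ge vR(v)$.
Let $f\ge0$ be supported on at most $u$ vertices, and slice it along the scales of $u$.
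By \eqref{eq:slice},
\[ \cE(f)\ge\sum_v\cE(f_v)\ge\frac{\sum_vv\delta_v^2}{uR(u)},\qquad\text{while}\qquad\|f\|_2^2\le\sum_{v,v'}\delta_v\delta_{v'}\min(v,v')\le6\sum_vv\delta_v^2. \]
So $1/\Lambda(u)\le6uR(u)$, and the first claim follows from Theorem~\ref{thm:formula}.

Under the additional assumptions, $T(k)\asymp\log^3k$.
A $k\times k$ submatrix of $P$ lies in a principal submatrix of size $2k$, so $r_k\le d/\Lambda(2k)=O(\log^2k)$.
If $\log k\asymp t^{1/3}$, then Theorem~\ref{thm:main} applies at times $t$ and $2t$, with $\delta=\frac12$ and $m\to\infty$.
It gives $S_k(t)\to1$ when $t^{-1/3}\log k$ tends to a large constant, and $S_k(t)\to0$ when it tends to a small one.
In the first case, start at the root by transitivity, and let the last permutation map $B_t$ into a ball of radius $O(\log k)$.
In the second case, Lemma~\ref{lem:split} gives $\Pr[|Y_t|\le n]\le S_k(t)+d^n/k$.
\end{proof}

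\end{document}
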